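\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}_2}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\begin{document}

\title{Exact nonlocal structure of coupled KdV and coupled Harry Dym hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the complete nonlocal parts of the Poisson, recursion and symplectic operators $f(R)B_0$, $f(R)$ and $B_0^{-1}f(R)$ of the coupled KdV and coupled Harry Dym hierarchies, for every rational function $f$. By computing a differential Galois group we determine the least number of terms and of nonlocal variables in these parts. The $s$-th negative Poisson operator of the invertible coupled Harry Dym hierarchy needs exactly $3s$ terms and $3s-2$ nonlocal variables in weakly nonlocal form, and exactly $2s+1$ nested integrations if its coefficients are to be local. No finite set of nonlocal variables keeps the number of integrations bounded. For the coupled KdV hierarchy we show that the known condition of invertibility is necessary, even if arbitrary quadratures are admitted.
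\end{abstract}

\section{Introduction}

Schr\"odinger operators with energy-dependent potentials were studied by Jaulent and Miodek \cite{JM} and by Mart\'{\i}nez Alonso \cite{MA}. Antonowicz and Fordy \cite{AF1,AF2,AF3} derived from them the $N$-component coupled KdV (cKdV) and coupled Harry Dym (cHD) hierarchies, each with $N+1$ local Poisson operators $B_0,\ldots,B_N$ and a recursion operator $R$. B\l aszak and Marciniak \cite{BM} gave sufficient conditions for these hierarchies to have negative parts. Building on \cite{EOR,S}, they computed the leading nonlocal terms of $B_s=R^sB_0$ and of the symplectic operators. These operators are weakly nonlocal, in the sense of Maltsev and Novikov \cite{MN}, in the invertible cKdV case, while in the cHD case $B_{-s}$ has a leading term with $\partial^{-3}$. The negative hierarchies were recently rederived, under the same conditions, in \cite{BMS}. Bolsinov, Konyaev and Matveev \cite{BKM} showed that every zero of the dispersion polynomial gives a local hierarchy.

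The coefficients of the third-order term in \cite{BM} are themselves nonlocal, and the lower terms are not given. It thus remained open how nonlocal these operators really are, and whether the conditions of invertibility can be weakened. In this paper we answer both questions, for all rational functions of $R$ and without assuming those conditions. We obtain the whole nonlocal part and the least number of its terms (Theorem \ref{tails}), and the least number of nonlocal variables in the operators and in the negative flows (Theorems \ref{main} and \ref{flows}). For the cHD operator $B_{-s}$ we show that the number of nested integrations is $2s+1$, and that the third-order form of \cite{BM} costs exactly $3s-3$ nonlocal variables (Theorems \ref{depth} and \ref{order}).

Several of our tools are known. The resolvent formula of Section 2 is that of a companion matrix \cite{GLR}. Squared eigenfunctions were used to invert the KdV recursion operator in \cite{GH,Lou}, and three nonlocal series for the one-field Harry Dym equation appear in \cite{BC}. Counting the terms of a nonlocal part is close to the singular degree of Carpentier, De Sole and Kac \cite{CDK} and to Carpentier's criterion for weak nonlocality \cite{C}. Galois groups of systems with one differential indeterminate for each basis element of a Lie algebra were found by Juan \cite{Ju}; we need a version for a generating set. The minimality results and the exact values above are, to our knowledge, new.

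\section{The spectral problem and its operators}

We use the notation of \cite{AF3,BM}. Consider the equation
\begin{equation}
(\varepsilon\partial^2+u)\psi=0,\qquad u=\sum_{k=0}^Nu_k\lambda^k,\qquad \varepsilon=\sum_{k=0}^{N-1}\varepsilon_k\lambda^k,\label{sp}
\end{equation}
where $\partial=d/dx$ (also denoted by a prime) and $\varepsilon_k\in\CC$. In the \emph{cKdV case} $u_N=-1$ and the fields are $u_0,\ldots,u_{N-1}$. In the \emph{cHD case} $u_0=-a^2$ is constant, $(a,\varepsilon_0)\neq(0,0)$, and the fields are $u_1,\ldots,u_N$. The invertible hierarchies of \cite{BM} correspond to $\varepsilon_0=0$ and to $a=0$, respectively. In both cases we call the fields $v_1,\ldots,v_N$.

The field $\FF$ of \emph{local functions} is the algebraic closure of the field of rational functions of the $v_i$ and their derivatives. For a nonconstant $b\in\FF$ let $\ord b$ be the highest order of a derivative on which $b$ depends. Then
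\begin{equation}
\ord b'=\ord b+1.\label{ord}
\end{equation}
Our proofs apply without change if rational functions are replaced by germs of meromorphic functions of finitely many derivatives. By an \emph{extension} we mean a differential field $L\supset\FF$ whose constants are $\CC$. Its \emph{number of nonlocal variables} is its transcendence degree over $\FF$. Potentials, pseudopotentials and $x$ itself are all counted in this way.

Operators are matrices over the skew field $\FF((\partial^{-1}))$ of pseudo-differential operators, and $\dagger$ denotes the adjoint. Let
\[
J(\lambda)=\tfrac14\varepsilon\partial^3+\tfrac12(u\partial+\partial u)=\sum_{k=0}^NJ_k\lambda^k ,
\]
so that $J_k^\dagger=-J_k$, $J_N\neq0$, and $J(p)\ne0$ for all $p\in\CC$. We identify a column $X=(X_1,\ldots,X_N)^T$ with the polynomial $X(\lambda)=\sum X_i\lambda^{i-1}$. The first Poisson operator and the recursion operator are
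\begin{equation}
(B_0)_{ij}=-J_{i+j-1},\qquad (RX)(\lambda)=\lambda X(\lambda)-J(\lambda)J_N^{-1}X_N,\label{BR}
\end{equation}
with $J_k=0$ for $k>N$. The matrix $B_0$ is antitriangular and invertible. We will see that $R-p$ is invertible for all $p\in\CC$, so for any rational function $f\neq0$ we can put
\[
B_f=f(R)B_0,\qquad\Omega_f=B_0^{-1}f(R).
\]
For $f=\lambda^s$ these are the operators $B_s$ and $\Omega_s$ of \cite{BM}. The theory of compatible pairs \cite{FF,DK}, applied to the partial fractions of $f$, shows that $\Omega_f$ is closed and $B_f=\Omega_{1/f}^{-1}$ is Poisson. We will not use this fact.

Introduce the columns $\Lambda(z)=(1,z,\ldots,z^{N-1})^T$ and $D(z)=-B_0\Lambda(z)$. The entries of $D(z)$ are skew-adjoint differential operators, and the polynomial corresponding to $D(z)$ is
\begin{equation}
D(\lambda,z)=\frac{J(\lambda)-J(z)}{\lambda-z}.\label{D}
\end{equation}
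At a point $p\in\CC\cup\{\infty\}$ we expand all objects as formal Laurent series in $\zeta=z-p$ or $\zeta=1/z$. The symbol $\oint$ denotes the sum of the residues at $\infty$ and at the finite poles of $f$.

\begin{theorem}\label{res}
With $J=J(z)$, $D=D(z)$, $\Lambda=\Lambda(z)$ and $f=f(z)$ under the residue sign,
\[
f(R)=-\oint fDJ^{-1}\Lambda^Tdz,\quad B_f=\oint fDJ^{-1}D^Tdz,\quad \Omega_f=\oint f\Lambda J^{-1}\Lambda^Tdz .
\]
\end{theorem}

\begin{proof}
For a column $X$ put
\[
\widetilde X(\lambda)=\frac{X(\lambda)-X(z)}{z-\lambda}+D(\lambda,z)J(z)^{-1}X(z).
\]
Then $(z-\lambda)\widetilde X(\lambda)=X(\lambda)-J(\lambda)J(z)^{-1}X(z)$. By (\ref{BR}), $R$ is multiplication by $\lambda$ modulo right multiples of $J(\lambda)$, so $(z-R)\widetilde X=X$. Hence $R-p$ is invertible for all $p$, and
\[
(z-R)^{-1}=\Pi(z)+DJ^{-1}\Lambda^T,
\]
where $\Pi$ is a matrix of complex polynomials. Partial fractions give $f(R)=-\oint f(z-R)^{-1}dz$, and $\oint f\Pi\,dz=0$ by the residue theorem. This proves the first formula. The others follow from $\Lambda^TB_0=-D^T$ and $B_0^{-1}D=-\Lambda$.
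\end{proof}

It remains to describe $J^{-1}$. We call $p$ \emph{dispersionless} if $p=\infty$ or $\varepsilon(p)=0$, and \emph{dispersive} otherwise. The sign $\simeq$ means equality up to a differential operator (or a series of differential operators).

\begin{lemma}\label{green}
(a) At a dispersionless point there is a series $P\in\FF[[\zeta]]$ with nonzero leading term $P|_{\zeta=0}$ such that the solutions of $Jy=0$ in $L((\zeta))$ are, for every extension $L$, exactly the series $cP$ with $c\in\CC((\zeta))$. Moreover, $J^{-1}\simeq P\partial^{-1}P$ for finite $p$, and $J^{-1}\simeq z^{-N}P\partial^{-1}P$ for $p=\infty$.

(b) At a dispersive point let $\psi_1,\psi_2$ solve (\ref{sp}) with $\psi_1\psi_2'-\psi_1'\psi_2=1$, both modulo $\zeta^m$. Then, modulo $\zeta^m$, the products $\psi_1^2,\psi_1\psi_2,\psi_2^2$ solve $Jy=0$ and
\begin{equation}
J^{-1}=\frac2\varepsilon\left(\psi_1^2\partial^{-1}\psi_2^2-2\psi_1\psi_2\partial^{-1}\psi_1\psi_2+\psi_2^2\partial^{-1}\psi_1^2\right).\label{Jinv}
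\end{equation}
\end{lemma}

\begin{proof}
(a) At infinity replace $u,\varepsilon,J$ by $z^{-N}u,z^{-N}\varepsilon,z^{-N}J$. In all cases we then have $\varepsilon=O(\zeta)$ and $u|_{\zeta=0}\neq0$. Therefore the Gelfand--Dikii equation \cite{GD}
\begin{equation}
uP^2+\tfrac14\varepsilon(2PP''-P'^2)=1\label{GDeq}
\end{equation}
can be solved recursively in $\FF[[\zeta]]$. Its derivative is $2P\,J(P)=0$. Put $\theta=P\partial$. Expanding both sides and using $J(P)=0$ and (\ref{GDeq}), we find
\[
P^2\circ J\circ P=\theta+\tfrac14\varepsilon\theta^3=\left(1+\tfrac14\varepsilon\theta^2\right)\theta .
\]
The first factor is invertible as a power series of differential operators. Thus $Jy=0$ is equivalent to $(y/P)'=0$, and
\[
J^{-1}=P\sum_{k\ge0}\left(-\tfrac14\varepsilon\right)^k\theta^{2k-1}P^2\simeq P\partial^{-1}P .
\]

(b) The first claim follows by differentiating a product three times. Write the right-hand side of (\ref{Jinv}) as $\sum g^{\alpha\beta}y_\alpha\partial^{-1}y_\beta$. The Wronskian condition gives $\sum g^{\alpha\beta}y_\alpha y_\beta=\sum g^{\alpha\beta}y'_\alpha y_\beta=0$ and $\sum g^{\alpha\beta}y''_\alpha y_\beta=4/\varepsilon$. Composing with $J$ on the left therefore gives $1$.
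\end{proof}

\begin{lemma}\label{poly}
In no extension $L$ does the equation $J(\lambda)\eta=0$ have a nonzero solution $\eta\in L[\lambda]$.
\end{lemma}

\begin{proof}
By Lemma \ref{green}(a) at infinity such a solution lies in $\FF[\lambda]$. If $\varepsilon\neq0$, choose $p\neq0$ with $\varepsilon(p)\neq0$ and $y=\eta(p)\neq0$. Then
\[
\tfrac14\varepsilon(p)y'''+u(p)y'+\tfrac12u(p)'y=0,\qquad u(p)'\neq0 .
\]
So $y$ is not constant. By (\ref{ord}) the first term has higher order than the other two, a contradiction. If $\varepsilon=0$, then $u\eta^2$ is a nonzero polynomial with constant coefficients, so all roots of $u(\lambda)$ are constant. But $u_0/u_N$ is not constant.
\end{proof}

\section{Nonlocal parts of the operators}

We distinguish several measures of nonlocality.

\begin{definition}
Let $H$ be an operator and $L$ an extension.

(a) $H$ has \emph{order $n$ over $L$} if it is the sum of a differential operator and finitely many terms $W\partial^{-k}\varphi^T$, with $1\le k\le n$ and $W,\varphi\in L^N$. For $n=1$ we call $H$ \emph{weakly nonlocal over $L$}, and these terms are its \emph{tails}.

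(b) Among all weakly nonlocal forms of $H$, over all extensions, $r(H)$ is the least number of tails and $\nu(H)$ is the least number of nonlocal variables.

(c) The \emph{depth} of $H$ over $L$ is the least $d$ such that each entry of $H$ is a finite sum of differential operators and of words
\[
b_0\partial^{-1}b_1\partial^{-1}\cdots\partial^{-1}b_k,\qquad k\le d,\quad b_i\in L .
\]
It is infinite if there is no such $d$.
\end{definition}

Thus the order is the notion used in \cite{BM}, with the field of coefficients made explicit, while the depth counts nested integrations. By the Leibniz rule, neither is increased by composition with differential operators. For scalar differential operators $Q_1,Q_2$ we have
\begin{equation}
Q_1\circ b\,\partial^{-1}c\circ Q_2\simeq Q_1(b)\,\partial^{-1}Q_2^\dagger(c).\label{rule}
\end{equation}

\begin{lemma}\label{tensor}
The linear map $W\otimes\varphi\mapsto W\partial^{-1}\varphi^T$ is injective on $L^N\otimes_\CC L^N$.
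\end{lemma}

\begin{proof}
Working entry by entry, we may take $N=1$. Let $\sum b_i\partial^{-1}c_i=0$ with the $c_i$ linearly independent over $\CC$. The coefficient of $\partial^{-k-1}$ gives $\sum b_ic_i^{(k)}=0$ for all $k$. The Wronskian of the $c_i$ is nonzero, so all $b_i$ vanish.
\end{proof}

The tails of a weakly nonlocal $H$ therefore define a unique tensor. Its rank is the least number of tails over $L$. In any shortest form of $H$ the left factors span the same complex vector space $T(H)$, and $T(H)$ lies in the span of the left factors of every other form.

We will use the following facts of Picard--Vessiot (PV) theory \cite[Chapter 1]{PS}. A linear system over a differential field with constants $\CC$ has a PV extension, that is, one generated by a fundamental matrix and having no new constants. It is unique up to isomorphism, and is the fraction field of any simple differential ring generated by a fundamental matrix and the inverse of its determinant. Its differential automorphisms form a linear algebraic group whose dimension is the transcendence degree. Closed subgroups correspond bijectively to intermediate differential fields, and restriction to a smaller PV extension is surjective. The identity component is solvable if and only if the PV extension lies in a \emph{Liouvillian} extension, one obtained by adjoining integrals, exponentials of integrals and algebraic elements.

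If $E$ is a PV extension of $\FF$ and $L$ is any extension, we write $EL$ for the PV extension of $L$ for the same system. It contains a copy of $E$, and $\Gal(EL/L)$ is a closed subgroup of $\Gal(E/\FF)$. Forms of $H$ over $E$ and over $L$ can be compared inside $EL$.

\begin{lemma}\label{nil}
Let $H$ be weakly nonlocal over a PV extension $M$ of $L$, and let $H$ have depth $d$ over $L$. Then $\xi^d$ annihilates $T(H)$ for every $\xi$ in the Lie algebra of $\Gal(M/L)$.
\end{lemma}

\begin{proof}
The group preserves $T(H)$ by Lemma \ref{tensor}. Consider a word $b_0\partial^{-1}\cdots\partial^{-1}b_k$ with $k\le d$. Let $Y$ be the $k\times k$ matrix with $b_1,\ldots,b_{k-1}$ just above the diagonal and zeros elsewhere, and let $Z$ be a unitriangular solution of $Z'=YZ$. Since
\[
\sum_{j\geq0}(\partial^{-1}Y)^j\partial^{-1}=(\partial-Y)^{-1}=Z\partial^{-1}Z^{-1},
\]
the word equals $\sum_jb_0Z_{1j}\,\partial^{-1}(Z^{-1})_{jk}b_k$. Enlarge $M$ to a PV extension containing such a $Z$ for every word in $H$. Each automorphism $\sigma$ multiplies $Z$ on the right by a constant unitriangular matrix, so $(\sigma-1)^d$ annihilates $b_0Z_{1j}$. Hence it annihilates $T(H)$. Now take $\sigma=\exp(\tau\xi)$ and the coefficient of $\tau^d$.
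\end{proof}

We return to our hierarchies. Let $m_p$ be the order of a finite pole $p$ of $f$, and let $\deg f$ be the degree of the numerator minus the degree of the denominator. Put
\[
q(\lambda)=\prod_{\varepsilon(p)\neq0}(\lambda-p)^{m_p},\qquad \cA=\CC[\lambda]/(q).
\]
Let $E$ be the PV extension of $\FF$ for the spectral problem modulo $q$,
\begin{equation}
\Psi'=A\Psi,\qquad A=\begin{pmatrix}0&1\\-u/\varepsilon&0\end{pmatrix},\qquad \Psi=\begin{pmatrix}\psi_1&\psi_2\\ \psi_1'&\psi_2'\end{pmatrix}\in SL_2(E\otimes\cA).\label{sys}
\end{equation}
This is a linear system of size $2\deg q$, and $E=\FF$ if $q=1$.

Lemma \ref{green} gives $J^{-1}\simeq g^{\alpha\beta}y_\alpha\partial^{-1}y_\beta$ at each point, with summation over $\alpha,\beta$. At a dispersionless point the only $y_\alpha$ is $P$, with $g=1$, or $g=z^{-N}$ at infinity. At a dispersive pole the $y_\alpha$ are the three products, and $g$ is read off from (\ref{Jinv}), modulo $\zeta^{m_p}$.

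\begin{theorem}\label{tails}
The operators $B_f$, $f(R)$ and $\Omega_f$ are weakly nonlocal over $E$, with
\begin{align}
B_f&\simeq-\oint fg^{\alpha\beta}(Dy_\alpha)\,\partial^{-1}(Dy_\beta)^Tdz,\nonumber\\
f(R)&\simeq-\oint fg^{\alpha\beta}(Dy_\alpha)\,\partial^{-1}(\Lambda y_\beta)^Tdz,\label{nl}\\
\Omega_f&\simeq\oint fg^{\alpha\beta}(\Lambda y_\alpha)\,\partial^{-1}(\Lambda y_\beta)^Tdz.\nonumber
\end{align}
With $\kappa=-1,0,1$ for $H=B_f,\ f(R),\ \Omega_f$ respectively, the least number of tails is
\begin{equation}
r(H)=3\deg q+\sum_{\varepsilon(p)=0}m_p+\max(\deg f+\kappa N,\,0).\label{r}
\end{equation}
As a module over $\Gal(E/\FF)$, the space $T(H)$ is the direct sum of a trivial module and the $\cA$-span of $\psi_1^2,\psi_1\psi_2,\psi_2^2$.
\end{theorem}

\begin{proof}
Formulas (\ref{nl}) follow from Theorem \ref{res}, Lemma \ref{green} and (\ref{rule}). To count the tails, take at each finite pole a series
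\[
Y_p=\sum_\alpha\sum_{k<m_p}c_{p\alpha k}\,\zeta^{-k-1}y_\alpha\qquad(k\geq0),
\]
and at infinity $Y_\infty=c(z)P$ with a Laurent polynomial $c$. All coefficients are complex. By (\ref{D}), and since $J(z)Y_p$ has no pole at a finite $p$ and vanishes at infinity,
\begin{equation}
\oint D(\lambda,z)Y_p\,dz=J(\lambda)\eta(\lambda),\qquad \eta(\lambda)=\oint\frac{Y_p\,dz}{\lambda-z}.\label{eta}
\end{equation}
Here $\eta$ is the sum of the principal parts of the $Y_p$ and the polynomial part of $Y_\infty$. Its denominator has constant coefficients, so by Lemma \ref{poly} the left-hand side of (\ref{eta}) vanishes if and only if $\eta=0$. At each point the functions $y_\alpha|_{\zeta=0}$ are linearly independent. Hence
\begin{equation}
\oint DY_p\,dz=0\iff\text{all }c_{p\alpha k}=0\text{ and }c(z)=O(z^{-1}).\label{ind}
\end{equation}
In particular $DP=O(z^{-1})$ at infinity, and we may write
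\begin{equation}
\Lambda P=z^{N-1}\sum_{k\ge0}\gamma_kz^{-k},\qquad DP=-\sum_{k\ge0}K_kz^{-k-1},\qquad K_k=B_0\gamma_{N+k}.\label{pos}
\end{equation}
These are the one-forms and vector fields of the positive hierarchy. By (\ref{ind}), the $K_k$ together with the coefficients of $\zeta^0,\ldots,\zeta^{m_p-1}$ in all $Dy_\alpha$, at all finite poles, are linearly independent.

The same holds for the $\gamma_k$ and the coefficients of the $\Lambda y_\alpha$. Indeed, a relation between them reads $\oint\Lambda Y_p\,dz=0$ with $c(z)=\sum_{k\ge0}c_kz^{k-N}$. Applying $B_0$ and using (\ref{ind}), we get $c_{p\alpha k}=0$ and $Y_\infty=O(z^{-1})$. The relation then says that the coefficients of $z^{-1},\ldots,z^{-N}$ in $Y_\infty$ vanish, which forces $c=0$.

In terms of these independent vectors the tensor defined by (\ref{nl}) is block diagonal. A finite pole contributes, up to sign, the block $\Res_p(fg^{\alpha\beta}\zeta^{k+l}dz)$ with $0\le k,l<m_p$. This block is antitriangular in $k,l$ with invertible entries on the antidiagonal, so its rank is $3m_p$ or $m_p$. By (\ref{pos}), infinity contributes the block $\pm\Res_\infty(fz^{\kappa N-2-k-l}dz)$. It vanishes for $k+l\geq\deg f+\kappa N$ and is nonzero for $k+l=\deg f+\kappa N-1$. This gives (\ref{r}), by Lemma \ref{tensor} applied in $EL$ for an arbitrary $L$.

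Finally, the vectors coming from dispersionless points are local. The others span the image of the $\cA$-span of the products under the map $y\mapsto\sum_{q(p)=0}\Res_p(Dy\,dz/q)$, or the same map with $\Lambda$ in place of $D$. This map commutes with automorphisms, and we have just shown that it is injective.
\end{proof}

In particular, $B_f$ is local exactly when $f$ is a polynomial of degree at most $N$, and $\Omega_f$ is never local.

\section{The Galois group and the nonlocal variables}

In order to find $\nu(H)$ we need all algebraic relations between the functions that appear in (\ref{nl}). They are controlled by the following lemma.

\begin{lemma}\label{const}
Let $C=C_0+\sum v_iC_i$ with complex $n\times n$ matrices $C_0,\ldots,C_N$. Every subspace $V\subset\FF^n$ that is stable under $\partial+C$ has the form $\FF\otimes V_0$, where $V_0\subset\CC^n$ is stable under $C_0,\ldots,C_N$.
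\end{lemma}

\begin{proof}
Let $w_j$ be the reduced echelon basis of $V$. The pivot entries of $w_j'$ vanish. Hence
\[
w_j'+Cw_j=\sum_lc_{jl}w_l,
\]
where $c_{jl}$ is the entry of $Cw_j$ in the $l$-th pivot position. Suppose that some entry of the basis is nonconstant, and let $k\ge0$ be the highest order of an entry. The last equation shows that all entries of all $w_j'$ have order at most $k$, contrary to (\ref{ord}). So the $w_j$ are constant. Comparing the coefficients of $1,v_1,\ldots,v_N$ now gives the stability of their span.
\end{proof}

We regard $SL_2(\cA)$ as a connected complex algebraic group of dimension $3\deg q$. Let $e_+,e_-$ be the matrix units $E_{12},E_{21}$, and let $h=[e_+,e_-]$. In the cHD case with $q(0)=0$ we have $\varepsilon_0\ne0$, and the value of $A$ at $\lambda=0$ is the constant matrix $A(0)=e_++(a^2/\varepsilon_0)e_-$. In this case we put
\[
G=\{g\in SL_2(\cA):\ g(0)\in\exp(\CC A(0))\},
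\]
which is a connected closed subgroup of codimension $2$. In all other cases we put $G=SL_2(\cA)$.

\begin{theorem}\label{gal}
The solution $\Psi$ of (\ref{sys}) can be chosen in $G(E)$, and then $\Gal(E/\FF)$ is the group $G$, acting by $\Psi\mapsto\Psi g$.
\end{theorem}

\begin{proof}
Write $A=C_0+\sum v_iC_i$. Then $C_0=e_++w_0e_-$ with $w_0=\lambda^N/\varepsilon$ in the cKdV case and $w_0=a^2/\varepsilon$ in the cHD case. The other $C_i$ are the matrices $-(\lambda^k/\varepsilon)e_-$, where $0\le k<N$ or $1\le k\le N$, respectively. We first show that the complex Lie algebra $\fg$ generated by $C_0,\ldots,C_N$ is the Lie algebra of $G$.

Let $S=\{w\in\cA:we_-\in\fg\}$. The relations
\begin{gather*}
[C_0,we_-]=wh,\qquad[wh,\tilde we_-]=-2w\tilde we_-,\\
[wh,C_0]=2we_+-2ww_0e_-
\end{gather*}
show that $S$ is closed under products and that $\fsl\otimes I\subset\fg$ for every ideal $I$ of $\cA$ contained in $S$.

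In the cKdV case $1/\varepsilon\in S$. This element is invertible in the finite-dimensional algebra $\cA$, so $1$ and $\varepsilon$ are polynomials in it without constant term, and both lie in $S$. Then $h\in\fg$ and $2C_0-[h,C_0]=4w_0e_-$, so $w_0\in S$. Thus $\lambda/\varepsilon\in S$, even for $N=1$. Consequently $\lambda\in S$, $S=\cA$ and $\fg=\fsl\otimes\cA$.

In the cHD case write $\cA=\cA_0\times\cA_1$, where $\lambda$ is nilpotent in $\cA_0$ and invertible in $\cA_1$. The element $w=\lambda/\varepsilon\in S$ has the same two properties. Hence the unit $\iota$ of $\cA_1$ and the inverse of $\iota w$ in $\cA_1$ are polynomials in $w$ without constant term. It follows that $\iota\lambda\in S$. For $N=1$ this is because $\varepsilon$ is constant, and for $N\geq2$ because $\iota\lambda=(\iota w)^{-1}\lambda^2/\varepsilon$. So $\cA_1\subset S$. The powers of $(1-\iota)w\in S$ span $\lambda\cA_0$, whence $\lambda\cA\subset S$. Therefore
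\[
\fg=\CC C_0+\fsl\otimes\lambda\cA,
\]
the right-hand side being a subalgebra that contains all the generators. This is the Lie algebra of $G$, whether or not $q(0)=0$.

Now let $\Psi$ be the matrix of coordinate functions on $G$, and extend $\partial$ to the domain $\FF\otimes\CC[G]$ by $\Psi'=A\Psi$. This derivation is $\partial+\widehat C_0+\sum v_i\widehat C_i$, where $\widehat C_i$ is the right-invariant vector field of $C_i$. The ring $\CC[G]$ is a union of finite-dimensional subspaces $U$ stable under left translations. Let $\mathcal I$ be a nonzero differential ideal. Lemma \ref{const}, applied to each $\mathcal I\cap(\FF\otimes U)$, shows that $\mathcal I=\FF\otimes\mathcal I_0$, where $\mathcal I_0$ is an ideal of $\CC[G]$ stable under all $\widehat C_i$.

Then $\mathcal I_0$ is stable under $\fg$, and hence under left translations by the connected group $G$. Its zero set is a proper invariant subset of $G$, so it is empty and $1\in\mathcal I$. Thus $\FF\otimes\CC[G]$ is simple, and its fraction field is $E$. Right translations are differential automorphisms of $E$. Conversely, for any automorphism $\sigma$ the matrix $\Psi^{-1}\sigma(\Psi)$ is constant and lies in $G(E)$, hence in $G$.
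\end{proof}

The symmetric square of the standard representation of $SL_2$ is the adjoint one. By Theorem \ref{tails} we therefore have
\begin{equation}
T(H)\cong(\text{trivial module})\oplus(\fsl\otimes\cA),\label{T}
\end{equation}
with $G$ acting on the second summand by conjugation.

\begin{theorem}\label{main}
Let $H$ be any of $B_f$, $f(R)$, $\Omega_f$.

(a) We have $\nu(H)=3\deg q-2$ in the cHD case with $q(0)=0$, and $\nu(H)=3\deg q$ otherwise. In particular, $H$ is weakly nonlocal over $\FF$ if and only if every finite pole of $f$ is a zero of $\varepsilon$.

(b) $H$ is weakly nonlocal over a Liouvillian extension if and only if either $q=1$, or we are in the cHD case and $q=\lambda^s$ for some $s\geq1$.

(c) $H$ has finite depth over $\FF$ if and only if either $q=1$, or we are in the cHD case with $a=0$ and $q=\lambda^s$. In the latter case the depth is at most $2s+1$.
\end{theorem}

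\begin{proof}
If $H$ is weakly nonlocal over $L$, then $T(H)\subset L^N$, so $\Gal(EL/L)$ acts trivially on (\ref{T}). The kernel of the adjoint action consists of the scalars $c\in\cA$ with $c^2=1$ and is finite. Thus $EL$ is algebraic over $L$, and $L$ has at least $\dim G$ nonlocal variables. The choice $L=E$ attains this bound, which proves (a).

The same argument shows that a Liouvillian $L$ exists if and only if $G$ is solvable. If $q$ has a root $p$, with $p\neq0$ in the cHD case, then evaluation at $p$ maps $G$ onto $SL_2(\CC)$. In the cHD case with $q=\lambda^s$, the group $G$ is an extension of an abelian group by a unipotent one. This proves (b).

By Lemma \ref{nil}, finite depth requires $\ad\xi$ to be nilpotent on $\fsl\otimes\cA$ for all $\xi\in\fg$. This fails if $G$ maps onto $SL_2(\CC)$. It also fails for $q=\lambda^s$ and $a\ne0$, since $A(0)$ is then semisimple.

Conversely, let $a=0$ and $q=\lambda^s$. The dispersionless points contribute weakly nonlocal terms over $\FF$. At $z=0$ we have $Q=\frac12(u\partial+\partial u)=O(z)$, so
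\[
J^{-1}=\sum_{k=0}^{s-1}(-1)^k\left(\frac4\varepsilon\right)^{k+1}\partial^{-3}(Q\partial^{-3})^k+O(z^s).
\]
Each factor $Q$ cancels one neighbouring $\partial^{-1}$, and each block $\partial^{-3}$ loses at most two. So the $k$-th term is a sum of words with $3(k+1)-k\le2s+1$ integrations. Theorem \ref{res} completes the proof.
\end{proof}

The group $G$ also measures the nonlocality of the flows.

\begin{definition}
Let $y=\sum_{k\ge0}y_kz^k$, with $y_0\neq0$, solve $J(z)y=0$ in some extension. The corresponding \emph{negative hierarchy} consists of the one-forms $\gamma_{-s}$ and the vector fields $K_{-s}$ given by
\[
\Lambda y=\sum_{s\geq1}\gamma_{-s}z^{s-1},\qquad K_{-s}=B_0\gamma_{-s}.
\]
\end{definition}

This is the recursion $\gamma_{-s-1}=(R^{-1})^\dagger\gamma_{-s}$ of \cite{BM}, started from $\gamma_{-1}=(y_0,0,\ldots,0)^T$ with $J_0y_0=0$. All constants of integration are allowed.

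\begin{theorem}\label{flows}
The number of nonlocal variables in the extension generated by the components of $K_{-s}$ is

(a) $0$ if $\varepsilon_0=0$;

(b) $2s$ in the cKdV case with $\varepsilon_0\neq0$;

(c) $2s-2$ in the cHD case with $\varepsilon_0\ne0$ if $y_0$ is constant, and $2s-1$ if it is not.
\end{theorem}

\begin{proof}
Part (a) follows from Lemma \ref{green}(a). Let $\varepsilon_0\neq0$ and take $q=\lambda^s$. The solutions of $Jy=0$ modulo $z^s$ form a space of dimension at most $3s$, so they are the $\cA$-combinations of the three products. Thus $y$ corresponds to some $\hat y\in\fsl\otimes\cA$ with $\hat y(0)\ne0$.

By (\ref{ind}) the map $y\mapsto K_{-s}=-\Res_0z^{-s}Dy\,dz$ is injective on this space. Hence $K_{-s}$ and $\hat y$ have the same stabilizer in $G$, and the required number is its codimension. Since $\ad\hat y(0)$ has rank two, the centralizer of $\hat y$ in $\fsl\otimes\cA$ is $\cA\hat y$, of dimension $s$. The Lie algebra of the stabilizer is $\fg\cap\cA\hat y$, which gives (b).

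In case (c) this intersection is $\cA\hat y$ if $\hat y(0)\in\CC A(0)$, and $\lambda\cA\hat y$ otherwise. The line $\CC A(0)$ corresponds to the $G$-invariant solutions of $J_0y_0=0$. It contains the solution $1$, so it consists of the constants. Since $\dim G=3s-2$, part (c) follows.
\end{proof}

\section{The coupled KdV hierarchy}

We now specialize to $f=\lambda^s$, $s\in\mathbf Z$, beginning with the cKdV case. To match \cite{BM}, rescale $P$ at infinity so that its leading coefficient is $2$. Then $J^{-1}\simeq-\frac14z^{-N}P\partial^{-1}P$, and (\ref{nl}) and (\ref{pos}) give, for $s\ge0$,
\[
B_{N+s}\simeq-\frac14\sum_{j=0}^{s-1}K_j\partial^{-1}K_{s-1-j}^T,\qquad
\Omega_s\simeq\frac14\sum_{j=0}^{N+s-1}\gamma_j\partial^{-1}\gamma_{N+s-1-j}^T .
\]
If $\varepsilon_0=0$, we take $y=P$ at $z=0$ and obtain, for $s\geq1$,
\[
B_{-s}\simeq-\sum_{j=1}^sK_{-j}\partial^{-1}K_{j-s-1}^T .
\]
These are the formulas of \cite{BM}, apart from a misprinted index there in $B_{N+s}$. By (\ref{r}) none of them can be shortened, whatever nonlocal variables are used. We can also prove the converse of the invertibility condition.

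\begin{theorem}\label{kdv}
For the cKdV hierarchy and any $s\ge1$ the following are equivalent:

(a) $\varepsilon_0=0$;

(b) the vector field $K_{-s}$ of some negative hierarchy is local;

(c) $B_{-s}$ is weakly nonlocal over $\FF$;

(d) $B_{-s}$ has finite depth over $\FF$;

(e) $B_{-s}$ is weakly nonlocal over some Liouvillian extension.

\noindent If $\varepsilon_0\neq0$, then $r(B_{-s})=\nu(B_{-s})=3s$. All of this holds also for $R^{-s}$.
\end{theorem}

\begin{proof}
For $f=\lambda^{-s}$ we have $q=1$ if $\varepsilon_0=0$, and $q=\lambda^s$ otherwise. Apply Theorems \ref{tails}, \ref{main} and \ref{flows}.
\end{proof}

\section{The coupled Harry Dym hierarchy}

In the cHD case with $\varepsilon_0=0$ all $B_s$ and $\Omega_s$ are weakly nonlocal over $\FF$, by Theorem \ref{main}. So let $\varepsilon_0\ne0$ and $s\geq1$, and let $H_s$ denote any of $B_{-s}$, $R^{-s}$, $\Omega_{-s}$. Here $q=\lambda^s$, and Theorems \ref{tails} and \ref{main} give
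\begin{gather*}
r(B_{-s})=r(R^{-s})=3s,\qquad r(\Omega_{-s})=3s+\max(N-s,0),\\
\nu(H_s)=3s-2 .
\end{gather*}
For $a\ne0$ the operator $H_s$ can be written by quadratures, but its depth over $\FF$ is infinite. Thus the condition $a=0$ of \cite{BM} is exactly the condition for $R^{-1}$ to be expressible by nested integrations with local coefficients. We assume it from now on.

\begin{theorem}\label{depth}
The depth of $H_s$ over $\FF$ is exactly $2s+1$. Over any extension with $t$ nonlocal variables it is at least
\[
1+\left\lfloor\frac{2s}{2t+1}\right\rfloor .
\]
\end{theorem}

\begin{proof}
In view of Theorem \ref{main}(c) it is enough to prove the lower bound, including the case $t=0$. Let $k=\lfloor2s/(2t+1)\rfloor$. As $H_s$ is not local, we may assume that $k\geq1$, so that $t<s$. Grade $\fsl\otimes\cA$ by
\[
\deg\lambda^ie_\pm=2i\pm1,\qquad\deg\lambda^ih=2i .
\]
Then $\fg=\CC e_++\fsl\otimes\lambda\cA$ is the part of positive degree.

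If $L$ has $t$ nonlocal variables, the Lie algebra $\mathfrak h$ of $\Gal(EL/L)$ has codimension at most $t$ in $\fg$. The lowest homogeneous components of the elements of $\mathfrak h$ span a graded subspace of the same dimension as $\mathfrak h$. This subspace must contain at least one of the $t+1$ components of $\fg$ of degrees $1,3,\ldots,2t+1$. So for some $j\le t$ there is an element
\[
\xi=\lambda^j\Theta+(\text{terms of higher degree})\in\mathfrak h,\qquad\Theta=e_++\lambda e_- .
\]
By induction on $i\geq0$,
\[
(\ad\Theta)^{2i+1}e_-=(4\lambda)^ih,\qquad(\ad\Theta)^{2i+2}e_-=(4\lambda)^i(2\lambda e_--2e_+).
\]
The component of degree $k(2j+1)-1$ in $(\ad\xi)^ke_-$ is $\lambda^{jk}(\ad\Theta)^ke_-$. The lowest power of $\lambda$ in it has exponent
\[
jk+\left\lfloor\frac{k-1}2\right\rfloor<\frac{k(2j+1)}2\le s .
\]
Hence $(\ad\xi)^ke_-\neq0$ in $\fsl\otimes\cA$. By (\ref{T}) and Lemma \ref{nil} the depth exceeds $k$.
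\end{proof}

Consequently, no extension with finitely many nonlocal variables makes all $B_{-s}$ weakly nonlocal, or even of bounded depth. By Theorem \ref{flows}, no such extension contains all the negative flows either.

It remains to explain how this fits with the third-order nonlocality found in \cite{BM}.

\begin{theorem}\label{order}
(a) If $H_s$ has finite order over $L$, then $L$ has at least $3s-3$ nonlocal variables. There is an extension with exactly $3s-3$ nonlocal variables over which $H_s$ has order $3$.

(b) For $s\ge2$ the operator $H_s$ has no finite order over $\FF$, nor over the extension generated by all vector fields of a negative hierarchy with constant $y_0$.
\end{theorem}

\begin{proof}
(a) If $x'=1$, then $[x,\partial^{-k}]=k\partial^{-k-1}$. So an operator of finite order over $L$ is weakly nonlocal over $L(x)$, and the lower bound follows from $\nu(H_s)=3s-2$.

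For the converse take $\Psi\in G(E)$. Then $\Psi(0)=\exp(xe_+)$ with $x\in E$ and $x'=1$. The subgroup $\exp(\CC e_+)\subset G$ acts by $x\mapsto x+c$, and it fixes
\[
\chi_1=\psi_1,\qquad\chi_2=\psi_2-x\psi_1 .
\]
Its fixed field $L$ has $3s-3$ nonlocal variables. Substitute $\psi_2=\chi_2+x\chi_1$ in (\ref{Jinv}), and use $[x,\partial^{-1}]=\partial^{-2}$ and $[x,[x,\partial^{-1}]]=2\partial^{-3}$. Modulo $z^s$ we get
\begin{align}
\tfrac12\varepsilon J^{-1}={}&\chi_1^2\partial^{-1}\chi_2^2-2\chi_1\chi_2\partial^{-1}\chi_1\chi_2+\chi_2^2\partial^{-1}\chi_1^2\nonumber\\
&+2\chi_1\chi_2\partial^{-2}\chi_1^2-2\chi_1^2\partial^{-2}\chi_1\chi_2+2\chi_1^2\partial^{-3}\chi_1^2 .\label{third}
\end{align}
By Theorem \ref{res}, $H_s$ has order $3$ over $L$.

(b) A form of finite order has finitely many coefficients. They would all lie in the extension $L$ generated by $K_{-1},\ldots,K_{-m}$, for some $m\ge s$. By the proof of Theorem \ref{flows}, the Galois group over $L$ of (\ref{sys}) modulo $\lambda^m$ has Lie algebra $(\CC[\lambda]/(\lambda^m))\hat y$. Its reduction modulo $\lambda^s$ has dimension $s$, so $EL$ has transcendence degree $s$ over $L$. But $H_s$ is weakly nonlocal over $L(x)$, so $EL(x)$ is algebraic over $L(x)$, as in the proof of Theorem \ref{main}. Hence $s\le1$.
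\end{proof}

Take the negative hierarchy given, modulo $z^s$, by $y=-2(\varepsilon_0/\varepsilon)^{1/2}\chi_1^2$, so that $y_0=-2$. The last term of (\ref{third}) then produces in $B_{-s}$ the leading term
\[
-\frac1{\varepsilon_0}\sum_{j=1}^sK_{-j}\partial^{-3}K_{j-s-1}^T
\]
found in \cite{BM}. The other terms of (\ref{third}), inserted in Theorem \ref{res}, complete it to the whole operator. By part (b), for $s\geq2$ they necessarily involve nonlocal variables that occur in none of the negative flows.

As an illustration let $N=1$ and $\varepsilon_0=4$, and write $v=u_1$. With $w'''=v$ we can take $\chi_1=1-zw'/4$ and $\chi_2=zw/2$ modulo $z^2$. Then
\begin{align*}
\Omega_{-2}&=-\tfrac12\left(\partial^{-3}v\partial^{-2}+\partial^{-2}v\partial^{-3}\right)\\
&=\tfrac12\left(w\partial^{-2}-\partial^{-2}w-w'\partial^{-3}-\partial^{-3}w'\right).
\end{align*}
The first form has local coefficients and five nested integrations. The second has order $3$ and uses $w,w',w''$, whereas the Hunter--Saxton flow $K_{-2}$ uses only $w'$ and $w''$. Adjoining $x$ gives a weakly nonlocal form with six tails and four nonlocal variables. All these numbers of integrations, tails and variables are the least possible.

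\section{Conclusions}

We have determined the nonlocal parts of the operators $f(R)B_0$, $f(R)$ and $B_0^{-1}f(R)$ for both families of hierarchies and every rational $f$. For the negative Poisson operators and flows the results are collected below. The depth is taken over the local functions. The last column gives the number of nonlocal variables in $K_{-s}$, with $y_0$ constant in the last two rows.
\[
\begin{array}{l|c|c|c|c|c}
 & r(B_{-s}) & \nu(B_{-s}) & \text{depth} & \text{quadratures} & K_{-s}\\ \hline
\text{cKdV or cHD},\ \varepsilon_0=0 & s & 0 & 1 & \text{yes} & 0\\
\text{cKdV},\ \varepsilon_0\ne0 & 3s & 3s & \infty & \text{no} & 2s\\
\text{cHD},\ \varepsilon_0\neq0,\ a=0 & 3s & 3s-2 & 2s+1 & \text{yes} & 2s-2\\
\text{cHD},\ \varepsilon_0\ne0,\ a\neq0 & 3s & 3s-2 & \infty & \text{yes} & 2s-2
\end{array}
\]
All these values are exact. They reflect the four forms taken by the Galois group of the spectral problem at $\lambda=0$: trivial, nonsolvable, unipotent, and solvable with a torus. We do not claim that the bound of Theorem \ref{depth} is sharp for every $t>0$, and we have not considered Poisson operators outside the family $f(R)B_0$.

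\end{document}
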